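\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\YM}{Y\!M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Yang-Mills connections on all bundles of large rank\\
over Euclidean spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Does every bundle over the round sphere $S^n$ carry a smooth Yang-Mills
connection? This is the counterpart in gauge theory of the problem of
representing homotopy classes of spheres by harmonic maps. For $n\le4$ the
answer is yes, thanks to monopoles and instantons. For $n\ge5$, minimization
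cannot succeed, since all non-flat Yang-Mills connections over $S^n$ are
unstable \cite{BL}. The known sources of examples include
\begin{itemize}
\item homogeneous connections \cite{It}, in particular those on spinor bundles;
\item pull-backs of instantons under Hopf fibrations, see \cite{Wa};
\item Gastel's joins \cite{Ga}, which are modelled on the harmonic joins of
Smith \cite{Sm} and Ding \cite{Di}.
\end{itemize}
For a fixed structure group, an even-dimensional sphere may have infinitely
many bundles, of which only finitely many are homogeneous. Gastel found
Yang-Mills connections on all $SO(6)$-bundles over $S^6$, and on infinitely
many $SO(n)$-bundles over $S^n$ for $n=8,10$. His construction stops there,
because its damping condition fails in higher dimensions. As far as we know,
for even $n\ge12$ there has been no compact group for which infinitely many
bundles over $S^n$ were known to carry Yang-Mills connections. (For harmonic
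self-maps of spheres, the corresponding restriction on the dimension has
recently been removed by other methods \cite{H1}, \cite{H2}.)

We answer the question in every dimension for all sufficiently large structure
groups. Our main result is Theorem~\ref{main}:
\begin{quote}\em
For $n\ge5$, every real, complex or quaternionic vector bundle of rank at
least $2^{n^2/2}$ over the round $S^n$ carries infinitely many smooth
Yang-Mills connections.
\end{quote}
The point is that the rank does not depend on the bundle. Sums of spinor
bundles represent every stable class, but their rank grows with the Chern
number.

As in \cite{Ga}, we write $S^n$ as the join of $S^1$ and $S^q$, $q=n-2$, and
create topology by twisting along the circle. An equivariant minimizer may then
have a conical singularity along $S^1$. This is ruled out if a certain
instability constant $\mu$ of the cone exceeds the Hardy constant $(q-3)^2/4$.
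For the cone over the Levi-Civita connection of $S^q$ one has $\mu=q-1$, which
is too small for $q\ge9$. Our idea is to work in a higher spin representation.
It splits over $S^q$ into a long chain of homogeneous bundles, and we twist
only the first of them. The rest of the chain raises the instability constant
above $q^2/4$. The price is a system of about $2n$ ordinary differential
equations, with many new cones that might occur. We compute the potential of
this system exactly. It turns out to be a discrete Dirichlet form, which allows
us to exclude all singular cones by an energy comparison and a maximum
principle. The last step is related to the one-sided smoothing of minimal cones
by Hardt and Simon \cite{HS}. Chains of Higgs fields as such are familiar from
dimensional reduction over $S^2$, see \cite{AG}.

{\bf Section 2} contains some general facts. In {\bf Section 3} we compute the
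energy of homogeneous connections on the chain. The twisted bundles are defined
and identified in {\bf Section 4}, and {\bf Section 5} reduces the Yang-Mills
equation on them to a boundary value problem, which is solved in
{\bf Section 6}. In {\bf Section 7} we add a short algebro-geometric
construction for odd dimensions and prove the main theorem. Altogether we
obtain smooth Yang-Mills connections
\begin{itemize}
\item on every principal $G$-bundle over $S^n$, for each $n\ge5$ and all but
finitely many compact simple Lie groups $G$;
\item on infinitely many bundles of one fixed rank over each even-dimensional
$S^n$, $n\ge6$, the connections being irreducible and of uniformly bounded
energy;
\item on every complex bundle of rank $p$ over $S^{2p+1}$, and on every
principal bundle over $S^7$ with any compact structure group.
\end{itemize}
The question remains open for small structure groups in general. In particular,
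we do not settle the case of $SO(n)$-bundles over $S^n$ for even $n\ge12$.

\section{Equivariant connections}

All connections are metric. We use $\langle A,B\rangle=\tr(A^*B)$ on
endomorphisms, $|F|^2=\sum_{\lambda<\nu}|F_{\lambda\nu}|^2$ in orthonormal
frames, and $\YM(D)=\frac12\int|F|^2$. The Yang-Mills equation $D^*F=0$ is
preserved by direct sums and by extensions of the structure group.

Our connections will first be constructed on the principal orbits of a group
action. The following standard argument extends them over the singular ones.

\begin{lemma}[removing a singular orbit]\label{remove}
Let $\Sigma$ be a closed submanifold of codimension at least two in a
Riemannian manifold, and let $\nabla$ be a smooth connection near $\Sigma$.
Suppose that $\nabla+A$ is a smooth Yang-Mills connection off $\Sigma$, and
that there $\nabla^*A=0$, $A\in L^\infty$ and $\nabla A\in L^2$. Then $A$
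extends smoothly across $\Sigma$.
\end{lemma}

\begin{proof}
Off $\Sigma$ we have $\nabla^*\nabla A=Q(A,\nabla A)$, where $Q$ is polynomial
in $A$ and affine in $\nabla A$, with smooth coefficients. Hence $Q\in L^2$.
There are cutoff functions $0\le\chi_\nu\le1$ vanishing near $\Sigma$ with
$\chi_\nu\to1$ almost everywhere and $d\chi_\nu\to0$ in $L^2_{loc}$. Inserting
them into test forms, we see that $A\in W^{1,2}_{loc}$ and that the equation
holds weakly across $\Sigma$. Since $A$ is bounded, $\nabla A\in L^p_{loc}$
implies $A\in W^{2,p}_{loc}$. Iteration gives this for all $p<\infty$, and
Schauder theory gives smoothness.
\end{proof}

Let $\F\in\{\R,\C,\HH\}$. An $\F$-vector bundle of rank greater than $n$ over
$S^n$ is determined by its rank and its class in the reduced $K$-group
$\widetilde K_\F(S^n)$. By Bott periodicity, this group is $\Z$ if $\F=\C$ and
$n$ is even, or if $4$ divides $n$. Otherwise it has order at most two. For
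$\F=\C$ and even $n$, an isomorphism with $\Z$ is given by $\int_{S^n}\ch(E)$,
which we call the {\em Chern number\/} of $E$.

\begin{lemma}[spinor bundles]\label{spinor}
The group $\widetilde K_\F(S^n)$ is generated by a bundle $\mathcal S_\F$ of
rank at most $2^{n-1}$ which carries a Yang-Mills connection.
\end{lemma}

\begin{proof}
Let $M^0\oplus M^1$ be an irreducible graded $\F$-module of the Clifford algebra
$Cl_n$. Then $\dim_\F M^0\le2^{n-1}$. By the theorem of Atiyah, Bott and
Shapiro (\cite{ABS}, \cite[\S I.9]{LM}), a generator is given by the clutching
function $x\mapsto e_1x\in Spin(n)$, $x\in S^{n-1}$, acting on $M^0$. This is
the homogeneous bundle $Spin(n+1)\times_{Spin(n)}M^0$. Its canonical connection
has parallel curvature and is therefore Yang-Mills.
\end{proof}

\section{Homogeneous connections over $S^q$}

Let $q=2r\ge4$ and let $s\ge1$ be an integer. We denote by $V$ the irreducible
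unitary representation of $Spin(q+1)$ with highest weight
$(\frac s2,\ldots,\frac s2)$. It is contained in the $s$-th tensor power of the
spin representation, so that
\[
  N:=\dim V\le2^{rs}.
\]
Let $e_0,\ldots,e_q$ be the standard basis of $\R^{q+1}$, and let $H=Spin(q)$
be the isotropy group of $e_0\in S^q$. By the branching rule,
\[
  V=W_0\oplus W_1\oplus\cdots\oplus W_s
\]
as a representation of $H$, where $W_j$ is irreducible with highest weight
$(\frac s2,\ldots,\frac s2,\frac s2-j)$. Weyl's formula shows that
$N_j:=\dim W_j$ is proportional to $\prod_{l=1}^{r-1}(j+l)(s-j+l)$. Therefore
\begin{equation}\label{dim}
  N_{s-j}=N_j,\qquad
  \frac{N_{j+1}}{N_j}=\frac{(s-j)(j+r)}{(j+1)(s-j-1+r)}.
\end{equation}

For $1\le a\le q$, let $X_a\in\mathfrak u(V)$ represent the infinitesimal
rotation taking $e_0$ to $e_a$. The commutators $[X_a,X_b]$ come from the Lie
algebra of $H$, and $[[X_a,X_b],X_a]=X_b$ for $a\ne b$.

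The representation $\C^q\otimes W_j$ is multiplicity free, and the highest
weights of its summands differ from that of $W_j$ by $\pm1$ in exactly one
entry. Among $W_0,\ldots,W_s$, it can thus contain only $W_{j\pm1}$. Hence
\[
  X_a=T_a-T_a^*,\qquad T_a=\sum_{k=1}^sT_a^k,\qquad T_a^k:W_{k-1}\to W_k .
\]
We write $X_a^k:=T_a^k-(T_a^k)^*$. By Schur's lemma, $\sum_aT_a^*T_a$ and
$\sum_aT_aT_a^*$ act on $W_j$ by scalars, which we call $u_j$ and $d_j$.
Moreover
\begin{equation}\label{TT}
  \sum_aT_aT_a=0,\qquad T_aT_b=T_bT_a .
\end{equation}
The first identity is again Schur's lemma, and the second holds because
$[X_a,X_b]$ preserves each $W_j$. Finally we set
\begin{equation}\label{kappa}
  \kappa_k:=\sum_a|T_a^k|^2=u_{k-1}N_{k-1}=d_kN_k\qquad(1\le k\le s).
\end{equation}

The operator $-\sum_aX_a^2$ is the difference of the Casimir operators of
$Spin(q+1)$ and $H$. This gives $u_j+d_j=j(s-j)+\frac{rs}2$. Starting from
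$d_0=0$ and using \eqref{dim} and \eqref{kappa}, we find by induction
\begin{equation}\label{ud}
  u_j=\tfrac12(s-j)(j+r),\qquad d_j=\tfrac12\,j(s-j+r).
\end{equation}

Now let $Spin(q+1)$ act diagonally on $S^q\times V$. This bundle is the sum of
the homogeneous bundles $\mathcal W_j$ with fibers $W_j$ over $e_0$. Let $\Pi_j$
be the projection onto $\mathcal W_j$, and let $\nabla^c$ be the sum of the
canonical connections. Invariant tensors are parallel for $\nabla^c$. We regard
$X$, $X^k$, $T^k$ as invariant one-forms, with $X(e_a)=X_a$ at $e_0$ and so on.
The trivial connection is $d=\nabla^c+X$. By what we know about
$\C^q\otimes W_j$, the invariant connections are exactly
\begin{equation}\label{inv}
  \nabla^c+\varphi,\qquad
  \varphi=\sum_{k=1}^s\big(z_kT^k-\bar z_k(T^k)^*\big),\qquad z\in\C^s .
\end{equation}

\begin{proposition}[the potential]\label{pot}
The curvature of \eqref{inv} satisfies $|F|^2=U(x)$, where $x_k=1-|z_k|^2$ and
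\begin{equation}\label{U}
  U(x):=(q-1)\sum_{k=1}^s\kappa_kx_k^2
   +\sum_{j=1}^{s-1}u_jd_jN_j\,(x_j-x_{j+1})^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\varphi$ is parallel and $\nabla^c+X$ is flat,
$F_{ab}=[\varphi_a,\varphi_b]-[X_a,X_b]$. By \eqref{TT}, the components of
$[\varphi_a,\varphi_b]$ mapping $W_j$ to $W_{j\pm2}$ vanish. Hence, with
$Y^k_{ab}:=[X_a^k,X_b^k]$,
\[
  [X_a,X_b]=\sum_kY^k_{ab},\qquad F_{ab}=-\sum_kx_kY_{ab}^k .
\]
Thus $|F|^2=\sum M_{kl}x_kx_l$ with
$M_{kl}=\sum_{a<b}\langle Y^k_{ab},Y^l_{ab}\rangle$. As $Y^k_{ab}$ is block
diagonal and supported on $W_{k-1}\oplus W_k$, the symmetric matrix $M$ is
tridiagonal. Using \eqref{TT}, we compute
\[
  M_{j,j+1}=\sum_{a,b}\tr_{W_j}\big(T_bT_a^*(T_a^*T_b-T_b^*T_a)\big)
  =-\sum_{a,b}\tr_{W_j}(T_bT_b^*T_a^*T_a)=-u_jd_jN_j .
\]
By equivariance, $[[X_a,X_b],X_a^k]=X_b^k$ for $a\ne b$. This gives the row sums
\[
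  \sum_lM_{kl}=\frac12\sum_{a\ne b}\big\langle[X_a^k,X_b^k],[X_a,X_b]\big\rangle
  =\frac12\sum_{a\ne b}|X_b^k|^2=(q-1)\kappa_k .
\]
These data determine $M$, and its quadratic form is \eqref{U}.
\end{proof}

A connection with $z_k=0$ splits the chain into two pieces. The least energy
density of such a connection is
\[
  U_k:=\min\{U(x):x\in\R^s,\ x_k=1\},
\]
and truncation shows that the minimum is attained in $[0,1]^s$. The instability
constant from the introduction is
\[
  \mu:=U_1/\kappa_1 .
\]
Our damping conditions are
\[
  (D1)\quad U_1\le U_k\ \mbox{ for all }k,
  \qquad\qquad (D2)\quad 4\mu>(q-3)^2 .
\]

\begin{lemma}[damping conditions]\label{damp}
Both $(D1)$ and $(D2)$ hold for $s=1$ if $q\le8$, and for $s=q$ if $q\ge10$.
\end{lemma}

\begin{proof}
For $s=1$, condition $(D1)$ is empty and $\mu=q-1$, which proves the first
claim. Now let $s=2r$ and $r\ge5$. Put $\delta_j:=u_j-d_j=r(r-j)$. The identity
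\[
  ud\,(x-y)^2=(u-d)(d\,x^2-u\,y^2)+(d\,x-u\,y)^2
\]
and \eqref{kappa} give
\[
  u_jd_jN_j(x_j-x_{j+1})^2\ge\delta_j(\kappa_jx_j^2-\kappa_{j+1}x_{j+1}^2).
\]
Fix $k<s$, use this in \eqref{U} for $j\ge k$, and drop all terms of index less
than $k$. The coefficient of $\kappa_jx_j^2$ becomes
$q-1+\delta_j-\delta_{j-1}=r-1$ for $k<j<s$, and $q-1-\delta_{s-1}>0$ for $j=s$.
Therefore $U_k\ge(q-1+\delta_k)\kappa_k$. In particular
\[
  \mu\ge r^2+r-1>(r-\tfrac32)^2,\qquad U_2\ge(r^2-1)\kappa_2 ,
\]
and the first of these is $(D2)$.

For $(D1)$, we test with $x=(1,0,\ldots,0)$ and get
\[
  U_1\le(q-1+u_1)\kappa_1=\tfrac12(2r-1)(r+3)\,\kappa_1 .
\]
On the other hand, $\kappa_{j+1}/\kappa_j=u_j/d_j\ge1$ for $j\le r$, and because
of $r\ge5$
\[
  \frac{\kappa_2}{\kappa_1}=\frac{(2r-1)(r+1)}{3r-1}\ge\frac{r+1}2,\qquad
  \frac{\kappa_3}{\kappa_2}=\frac{(r-1)(r+2)}{3r-2}\ge2 .
\]
Hence $U_2\ge3(r^2-1)\kappa_1\ge U_1$, and for $3\le k\le r$
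\[
  U_k\ge(q-1)\kappa_3\ge(2r-1)(r+1)\kappa_1\ge U_1 .
\]
The remaining cases follow from $U_{s+1-k}=U_k$, which holds because
$u_{s-j}=d_j$ and $N_{s-j}=N_j$.
\end{proof}

\section{Topology of the ansatz}

Let $n=q+2$. We write the points of $S^n\subset\C\oplus\R^{q+1}$ as
$(e^{i\theta}\cos t,\,y\sin t)$ with $t\in[0,\pi/2]$ and $y\in S^q$. The metric is
\[
  dt^2+\cos^2t\,d\theta^2+\sin^2t\,g_{S^q}.
\]
The group $K:=U(1)\times Spin(q+1)$ acts with cohomogeneity one. Its singular
orbits are the circle $\{t=0\}$ and the sphere $\{t=\pi/2\}$.

For $L\in\Z$, let $E_L\to S^n$ be glued from the trivial bundles with fiber $V$
over $\{t<\pi/2\}$ and $\{t>0\}$, by identifying $v$ in the first one with
\[
  \exp\big(iL\theta\,\Pi_0(y)\big)\,v
\]
in the second one. Let $K$ act on the first trivial bundle through the action of
$Spin(q+1)$ on $V$. This action extends smoothly to $E_L$.

\begin{lemma}[Chern number]\label{chern}
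Let $V'$ be the irreducible representation of $Spin(q+1)$ with highest weight
$(\frac{s-1}2,\ldots,\frac{s-1}2)$, and $m:=\dim V'\le2^{r(s-1)}$. For a suitable
orientation of $S^n$, the Chern number of $E_L$ is $Lm$.
\end{lemma}

\begin{proof}
Choose $\chi_0(t)$ equal to $1$ near $0$ and supported in $[0,\pi/4)$, and
$\chi_1(t)$ equal to $1$ near $\pi/2$ and supported in $(\pi/4,\pi/2]$. In the
first trivialization,
$\nabla^c+\chi_0X+iL\chi_1\Pi_0\,d\theta$ defines a smooth connection on $E_L$.
Over $\{t\le\pi/4\}$ it is pulled back from a ball of dimension $n-1$, so its
Chern character form has no part of degree $n$ there. Over $\{t\ge\pi/4\}$ it is
the pull-back of $\bigoplus\mathcal W_j$, except that $\mathcal W_0$ is tensored
with a line bundle of curvature $iL\chi_1'\,dt\wedge d\theta$. Hence
\[
  \int_{S^n}\ch(E_L)=\pm L\int_{S^q}\ch(\mathcal W_0).
\]

Let $S^\pm$ be the half-spin representations of $H$. In the representation ring
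of $H$ we have
\[
  W_0-W_s=V'\otimes(S^+-S^-),
\]
a special case of \cite{GKRS}. Indeed, the numerator in Weyl's character formula
for $V'$ is the difference of the numerators for $W_0$ and $W_s$, and the case
$s=1$ identifies the quotient of the two denominators as $S^+-S^-$. Now $V'$
defines a trivial bundle over $S^q$, and $S^\pm$ define bundles with Chern
numbers $\pm1$, up to orientation. Also $\mathcal W_s$ is the pull-back of
$\mathcal W_0$ under a reflection, so their Chern numbers are opposite. We
conclude $\int_{S^q}\ch(\mathcal W_0)=\pm m$.
\end{proof}

\section{Reduction}

From now on $L\ne0$. In the first trivialization, our ansatz is
\begin{equation}\label{ansatz}
  D=\nabla^c+\sum_{k=1}^s\alpha_k(t)X^k+i\sum_{j=0}^s\beta_j(t)\Pi_j\,d\theta
\end{equation}
with real functions $\alpha_k,\beta_j$. Writing $B=\sum\beta_j\Pi_j$, the
curvature components which involve $t$ or $\theta$ are
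\[
  F_{ta}=\sum_k\alpha_k'X_a^k,\qquad F_{t\theta}=iB',\qquad
  F_{\theta a}=\sum_k\alpha_k[iB,X_a^k].
\]
The remaining ones were computed in Proposition \ref{pot}. Hence
$\YM(D)=\pi\vol(S^q)J(\alpha,\beta)$, where
\begin{align}\label{J}
  J(\alpha,\beta):=\int_0^{\pi/2}\Big\{&
   \frac2{\sin^2}\sum_k\kappa_k\alpha_k'^2+\frac1{\cos^2}\sum_jN_j\beta_j'^2
   +\frac{U(1-\alpha^2)}{\sin^4}\nonumber\\
  &+\frac2{\sin^2\cos^2}\sum_k\kappa_k\alpha_k^2(\beta_k-\beta_{k-1})^2
   \Big\}\sin^q\cos\,dt
\end{align}
and $1-\alpha^2$ is the vector with entries $1-\alpha_k^2$. We abbreviate
\[
  w:=\sin^{q-2}\cos,\qquad Pf:=\frac{(wf')'}{w}=f''+((q-2)\cot-\tan)f' .
\]
By \eqref{kappa} and \eqref{U}, the Euler-Lagrange equations of $J$ are
\begin{align}
  P\alpha_k&=\alpha_k\Big(\frac{(\beta_k-\beta_{k-1})^2}{\cos^2}
     +\frac{G_k}{\sin^2}\Big),\label{ela}\\
  \beta_j''+(q\cot+\tan)\beta_j'&=\frac2{\sin^2}
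   \Big(d_j\alpha_j^2(\beta_j-\beta_{j-1})
     +u_j\alpha_{j+1}^2(\beta_j-\beta_{j+1})\Big),\label{elb}
\end{align}
where
\begin{equation}\label{G}
  G_k:=(q-1)(\alpha_k^2-1)+u_k(\alpha_k^2-\alpha_{k+1}^2)
     +d_{k-1}(\alpha_k^2-\alpha_{k-1}^2).
\end{equation}
Terms with indices out of range do not occur, since $d_0=u_s=0$. For $s=1$, the
equations for $\alpha_1$ and $(\beta_0-\beta_1)/L$ are those of \cite{Ga} for the
join of the identity of $S^q$ with $z\mapsto z^L$, after reversing $t$. Our
boundary conditions are
\begin{align}
  \beta(t)&\to(L,0,\ldots,0)&&\mbox{as }t\to\pi/2,\label{bc1}\\
  \alpha_k(t)&=1+O(t)&&\mbox{as }t\to0,\mbox{ for all }k.\label{bc0}
\end{align}

\begin{proposition}[reduction]\label{red}
Let $(\alpha,\beta)$ be a bounded solution of \eqref{ela}, \eqref{elb} on
$(0,\pi/2)$ with $J(\alpha,\beta)<\infty$ which satisfies \eqref{bc1} and
\eqref{bc0}. Then \eqref{ansatz} extends to a smooth $K$-invariant Yang-Mills
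connection on $E_L$.
\end{proposition}

\begin{proof}
Over $\{0<t<\pi/2\}$ we argue by symmetric criticality \cite{Pa}. By
\eqref{inv} and Schur's lemma, the general $K$-invariant connection arises from
\eqref{ansatz} by allowing complex $z_k(t)$ in place of $\alpha_k(t)$ and adding
$i\sum\gamma_j(t)\Pi_j\,dt$. Its energy is given by \eqref{J}, with $\alpha_k^2$
replaced by $|z_k|^2$ and $\alpha_k'^2$ by
$|z_k'+i(\gamma_k-\gamma_{k-1})z_k|^2$. This expression is unchanged under
$(z,\gamma)\mapsto(\bar z,-\gamma)$. Hence its first variation at $D$ vanishes in
the directions of ${\rm Im}\,z$ and $\gamma$. By \eqref{ela} and \eqref{elb}, it
then vanishes for all compactly supported invariant variations. Since
$\chi(t)D^*F$ is such a variation for every cutoff function $\chi$, we get
$D^*F=0$.

At $t=0$ we apply Lemma \ref{remove} to $\nabla=d$ and
\[
  A=\sum_k(\alpha_k-1)X^k+iB\,d\theta .
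\]
In the metric of $S^n$ we have $|X^k|+|\nabla\Pi_j|\le C/t$ and
$|\nabla X^k|\le C/t^2$. By \eqref{bc0}, $A$ is bounded and
\[
  |\nabla A|\le C\big(t^{-1}+t^{-1}|\alpha'|+|\beta'|\big),
\]
which is square integrable for $t^q\,dt$ because $J<\infty$. As $A$ has no
$dt$-component and $B$ does not depend on $\theta$, the condition $\nabla^*A=0$
holds if each $X^k$ is divergence free on $S^q$ with respect to
$d=\nabla^c+X$. At $e_0$, this divergence is $\sum_a[X_a,X_a^k]$. It commutes
with $H$, hence equals its block diagonal part $\sum_a[X_a^k,X_a^k]=0$.

At $t=\pi/2$ we put $\sigma=\pi/2-t$ and
$\tilde\beta=\beta-(L,0,\ldots,0)$. In the second trivialization, $\nabla^c$ is
smooth, and $D=\nabla^c+A$ with
\[
  A=\alpha_1\big(e^{-iL\theta}T^1-e^{iL\theta}(T^1)^*\big)
   +\sum_{k\ge2}\alpha_kX^k+i\sum_j\tilde\beta_j\Pi_j\,d\theta .
\]
This form is divergence free because the $T^k$ are parallel on $S^q$. From
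$J<\infty$, \eqref{bc1} and $L\ne0$ we know
\begin{equation}\label{fin}
  \int_0^1\big(\sigma|\alpha'|^2+\sigma^{-1}\alpha_1^2
    +\sigma^{-1}|\beta'|^2\big)\,d\sigma<\infty .
\end{equation}
The Cauchy-Schwarz inequality gives $|\tilde\beta|\le C\sigma$, so $A$ is bounded.
Hardy's inequality gives $\int_0^1\sigma^{-3}|\tilde\beta|^2d\sigma<\infty$. Thus
\[
  |\nabla^cA|\le C\big(1+|\alpha'|+\sigma^{-1}|\alpha_1|
    +\sigma^{-1}|\beta'|+\sigma^{-2}|\tilde\beta|\big)
\]
is square integrable for $\sigma\,d\sigma$, and Lemma \ref{remove} applies again.
\end{proof}

\section{Existence of solutions}

We minimize $J$ under the condition \eqref{bc1} alone. The other boundary
condition cannot be prescribed, since the weight in \eqref{J} vanishes too fast
at $t=0$. It has to be deduced from the damping conditions.

\begin{lemma}[existence of minimizers]\label{min}
Among all $(\alpha,\beta)\in W^{1,2}_{loc}((0,\pi/2))$ satisfying \eqref{bc1},
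there is a minimizer of $J$ such that $0\le\alpha_k\le1$ and all $\beta_j$ lie
between $0$ and $L$. It is a real analytic solution of \eqref{ela}, \eqref{elb}.
\end{lemma}

\begin{proof}
The constant pair $\alpha=0$, $\beta=(L,0,\ldots,0)$ has finite energy because
$q\ge4$. Replace $\alpha_k$ by $\min(|\alpha_k|,1)$, and $\beta_j$ by its
projection to the interval between $0$ and $L$. By \eqref{U}, this increases no
term of $J$. A minimizing sequence modified in this way has a subsequence which
converges locally uniformly and weakly in $W^{1,2}_{loc}$, and $J$ is lower
semicontinuous for this convergence. The estimate $|\tilde\beta|\le C\sigma$ from
the last proof holds uniformly along the sequence, so the limit satisfies
\eqref{bc1}. It is a minimizer, and hence solves the Euler-Lagrange equations,
which are analytic.
\end{proof}

For the rest of this section, $(\alpha,\beta)$ is this minimizer, and we assume
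$(D1)$ and $(D2)$. The next lemma adapts the instability argument of \cite{Di}
and \cite{Ga}.

\begin{lemma}[the chain does not break]\label{pos}
We have $J(\alpha,\beta)<U_1/(q-3)$, and $\alpha_k>0$ on $(0,\pi/2)$ for all $k$.
\end{lemma}

\begin{proof}
Let $x\in[0,1]^s$ satisfy $x_1=1$ and $U(x)=U_1$. Then $\partial_kU(x)=0$ for
$k\ge2$, and Euler's identity gives $\partial_1U(x)=2U_1=2\kappa_1\mu$. For
$\psi\in C_c^\infty((0,\pi/2))$, consider the competitor
\[
  \hat\alpha_1=\varepsilon\psi,\qquad
  \hat\alpha_k\equiv\sqrt{1-x_k}\quad(k\ge2),\qquad
  \hat\beta\equiv(L,0,\ldots,0).
\]
Since $\int_0^{\pi/2}\sin^{q-4}\cos\,dt=\frac1{q-3}$, we find
\[
  J(\hat\alpha,\hat\beta)=\frac{U_1}{q-3}+2\kappa_1\varepsilon^2\int_0^{\pi/2}
  \Big\{\psi'^2+\Big(\frac{L^2}{\cos^2}-\frac\mu{\sin^2}\Big)\psi^2\Big\}w\,dt
  +O(\varepsilon^4).
\]
By $(D2)$ and the sharpness of Hardy's inequality, there is
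$\psi_0\in C_c^\infty((0,\infty))$ with
\[
  I:=\int_0^\infty(\psi_0'^2-\mu t^{-2}\psi_0^2)\,t^{q-2}\,dt<0 .
\]
For $\psi(t)=\psi_0(t/\lambda)$, the integral in the expansion equals
$\lambda^{q-3}(I+O(\lambda^2))$ as $\lambda\to0$. Choosing first $\lambda$ and
then $\varepsilon$ small, we obtain the first claim.

If $\alpha_k$ has a zero, then $\alpha_k'$ vanishes there too, since
$\alpha_k\ge0$. Reading \eqref{ela} as a linear equation for $\alpha_k$, we get
$\alpha_k\equiv0$. But then $U(1-\alpha^2)\ge U_k\ge U_1$ everywhere by $(D1)$,
which contradicts the first claim.
\end{proof}

Positivity alone now forces the solution to be regular at the circle.

\begin{lemma}[boundary values at the circle]\label{circle}
The minimizer satisfies \eqref{bc0}.
\end{lemma}

\begin{proof}
Let $f:=\min_k\alpha_k$, so that $0<f\le1$. Where $\alpha_k=f$, the last two
terms of \eqref{G} are nonpositive, and therefore
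\begin{equation}\label{super}
  P\alpha_k\le f\Big(\frac{L^2}{\cos^2}-\frac{(q-1)(1-f^2)}{\sin^2}\Big).
\end{equation}
By analyticity, $f$ is smooth outside a discrete subset of $(0,\pi/2)$, at whose
points $f'$ can only jump downwards.

We first show that $f(t)\to1$ as $t\to0$. Fix $\eta\in(0,1)$. By \eqref{super},
there are $t_0,c>0$ such that, in the sense of distributions,
\begin{equation}\label{super2}
  (wf')'\le-c\,f\,t^{q-4}\qquad\mbox{on }\Omega:=\{t\in(0,t_0):f(t)<\eta\}.
\end{equation}
Suppose that $f'(t_1)>0$ at some $t_1\in\Omega$, and let $(t_2,t_1]$ be the
maximal interval in $\Omega$ ending at $t_1$. On it, $wf'\ge w(t_1)f'(t_1)>0$.
Thus $f\le f(t_1)<\eta$ there, which forces $t_2=0$. As $1/w$ is not integrable
at $0$, this contradicts $f>0$. Hence $f'\le0$ on $\Omega$.

It follows that $\Omega$ is empty or of the form $(t_2,t_0)$. Suppose $t_2=0$.
Then $f\ge f(t_0)>0$ and $wf'\le0$ on $(0,t_0)$. Integrating \eqref{super2}, we
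get $wf'\le-c't^{q-3}$, and hence $f'\le-c''/t$, with $c',c''>0$. This contradicts
$f\le1$. So $f\ge\eta$ near $0$, and we have proved $f\to1$.

To obtain the rate, choose a new $t_0$ such that $f(1+f)\ge1$ on $(0,t_0]$. Choose
$C$ with $Ct_0\ge1$ and $C/t>L^2/\cos^2t$ on $(0,t_0]$. If $f+Ct-1$ is negative
somewhere in $(0,t_0)$, it has a negative interior minimum. Take $k$ with
$\alpha_k=f$ at that point. Then $\alpha_k+Ct$ also has a minimum there, so
$P(\alpha_k+Ct)\ge0$. But \eqref{super} and $1-f>Ct$ give
\[
  P(\alpha_k+Ct)\le\frac{L^2}{\cos^2t}-\frac{(q-1)C}t+\frac{(q-2)C}t<0 .
\]
Hence $1-Ct\le f\le1$ on $(0,t_0)$.
\end{proof}

By Proposition \ref{red}, the minimizer defines a smooth Yang-Mills connection
$D$ on $E_L$.

\begin{lemma}[irreducibility]\label{irr}
The holonomy group of $D$ acts irreducibly on the fiber.
\end{lemma}

\begin{proof}
Let $g:=1-\max_k\alpha_k\ge0$. If $g\equiv0$, then by analyticity some
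$\alpha_k\equiv1$. All terms on the right of \eqref{ela} are then nonnegative and
must vanish, so $\alpha_{k\pm1}\equiv1$. This leads to $\alpha_1\equiv1$, which
contradicts \eqref{fin}. Hence $g(t_0)=c\tan^2t_0$ for some $t_0$ and some $c>0$.

Where $\alpha_k$ is maximal, \eqref{ela} and \eqref{G} give
$P(1-\alpha_k)\le2(q-1)g/\sin^2$. On the other hand,
\[
  P(\tan^2)=\frac{2(q-1+2\tan^2)}{\cos^2}\ge\frac{2(q-1)\tan^2}{\sin^2}.
\]
As in the last proof, $g-c\tan^2$ cannot have a negative interior minimum.
Thus $g\ge c\tan^2$ on $(0,t_0)$, and $U(1-\alpha^2)/\sin^4$ has a positive lower
bound near $t=0$.

At a point of the circle $\{t=0\}$, the restriction of $F$ to the normal space is
therefore a nonzero equivariant map
$\mathfrak{so}(q+1)=\Lambda^2\R^{q+1}\to\mathfrak u(V)$. The multiplicity of the
adjoint representation in ${\rm End}\,V$ is the number of simple roots not
orthogonal to the highest weight of $V$, which is one. So this map is a nonzero
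multiple of the representation itself. Its image lies in the holonomy algebra and
acts irreducibly.
\end{proof}

Lemmas \ref{damp} to \ref{irr} together prove the following.

\begin{theorem}\label{even}
Let $n\ge6$ be even and $q=n-2$. Assume that $s$ satisfies $(D1)$ and $(D2)$; for
example, $s=1$ if $n\le10$ and $s=n-2$ if $n\ge12$. Then for every integer $L\ne0$,
the complex bundle $E_L\to S^n$ of rank $N$ and Chern number $Lm$ carries a smooth
irreducible Yang-Mills connection $D$ of cohomogeneity one, with
\[
  \YM(D)<\frac{\pi\vol(S^q)\,U_1}{q-3}.
\]
The numbers $N$, $m\ge1$ and $U_1$ do not depend on $L$.
\end{theorem}

\noindent{\bf Example.} Smaller values of $s$ can be admissible. For $n=12$ and
$s=3$ we have
\[
  U/\kappa_1=9x_1^2+\tfrac{108}7x_2^2+9x_3^2+6(x_1-x_2)^2+6(x_2-x_3)^2 .
\]
This gives $\mu=\frac{990}{73}$, which lies between $\frac{49}4$ and
$\frac{108}7$, so $(D1)$ and $(D2)$ hold. Hence every $SU(4224)$-bundle over
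$S^{12}$ whose Chern number is divisible by $462$ carries a Yang-Mills connection.

\section{Bundles which carry Yang-Mills connections}

\subsection{Odd dimensions}

Over $S^{2p+1}$, complex bundles of rank greater than $p$ are trivial. Those of
rank $p$ are classified by $\pi_{2p}(U(p))\cong\Z/p!$ \cite{Bo}. All of them can be
reached by complex geometry.

\begin{theorem}\label{odd}
For $p\ge2$, every complex vector bundle of rank $p$ over $S^{2p+1}$ carries smooth
Yang-Mills connections of arbitrarily large energy.
\end{theorem}

\begin{proof}
Let $\tau\to S^{2p+1}\subset\C^{p+1}$ be the bundle with fibers $z^\perp$. The
boundary map $\pi_{2p+1}(S^{2p+1})\to\pi_{2p}(U(p))$ is onto, since
$\pi_{2p}(U(p+1))=0$. So every bundle of rank $p$ is of the form $f^*\tau$ for a
self-map $f$ of the sphere, and it depends only on $\deg f$ modulo $p!$.

For positive integers $a_0,\ldots,a_p$, define a holomorphic bundle $\mathcal E$ over
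$\C P^p$ by
\[
  0\to\mathcal O\xrightarrow{(z_0^{a_0},\ldots,z_p^{a_p})}
  \bigoplus_{j=0}^p\mathcal O(a_j)\to\mathcal E\to0 .
\]
Its pull-back under the Hopf map $\pi$ is $f^*\tau$, where $f$ is the normalization
of $(z_0^{a_0},\ldots,z_p^{a_p})$ and has degree $\prod a_j$. By a theorem of
Bohnhorst and Spindler \cite{BS}, $\mathcal E$ is stable if
$p\max a_j<\sum a_j$. Given $1\le k\le p!$, we choose $a_1=\ldots=a_p=a$ and
$a_0=a+k-1$, where $a\equiv1$ modulo $p!$ and $a>(p-1)(k-1)$. Then $\mathcal E$ is
stable and $\deg f\equiv k$ modulo $p!$.

By \cite{Do}, \cite{UY}, a stable bundle has a Hermitian-Einstein connection. Its
curvature is $F_0+ic\,\omega\,{\rm id}$, where $\omega$ is the Fubini-Study form, $c$
is a constant, and $F_0$ is primitive of type $(1,1)$. Let $\eta$ be the contact form
of the sphere, with $d\eta=2\pi^*\omega$. Subtracting $\frac{ic}2\eta\,{\rm id}$ from
the pulled back connection, we get a connection $D$ with curvature $F=\pi^*F_0$. By
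primitivity,
\[
  *F=\pm\frac1{(p-2)!}\,\eta\wedge F\wedge\pi^*\omega^{p-2},
  \qquad F\wedge\pi^*\omega^{p-1}=0 .
\]
Together with the Bianchi identity, this gives $D^*F=0$.

The form $\tr F_0$ is harmonic and primitive, hence zero. By Chern-Weil theory, the
energy of $D$ is therefore a fixed positive multiple of
\[
  c_1(\mathcal E)^2-2p\ch_2(\mathcal E)=\Big(\sum a_j\Big)^2-p\sum a_j^2 ,
\]
which tends to infinity with $a$.
\end{proof}

In dimension seven, this combines with known facts to give a complete answer.

\begin{corollary}
Every principal bundle over $S^7$ with compact structure group carries a smooth
Yang-Mills connection.
\end{corollary}

\begin{proof}
Passing to the identity component and a finite cover, and treating the factors
separately, we may assume that the group $G$ is simple and simply connected. Then
$\pi_6(G)=0$ unless $G$ is $SU(2)$, $SU(3)$ or $G_2$ \cite{Mi}. A $U(p)$ Yang-Mills
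connection over $S^n$, $n\ge3$, has flat determinant and so reduces to $SU(p)$. Hence
Theorem \ref{odd} covers $SU(3)$. It also covers $G_2$, because $G_2/SU(3)=S^6$ and
$\pi_6(G_2)$ is finite, so that $\pi_6(SU(3))\to\pi_6(G_2)$ is onto.

For $SU(2)$, let $\nu:S^7\to S^4$ be the Hopf map, and give the Hopf bundle the
charge $1$. Instantons of charge $-k\le0$ pull back under $\nu$ to $G_2$-instantons
\cite[Lemma 3.1]{Wa}, which are Yang-Mills. Let $\iota$ generate $\pi_4(S^4)$. We have
$(-k\iota)\circ\nu=-k\nu\pm\frac{k(k+1)}2[\iota,\iota]$. In
$\pi_7(\HH P^\infty)\cong\Z/12$, the class $\nu$ becomes zero and the Whitehead square
$[\iota,\iota]$ becomes a generator (\cite{Ja}; compare \cite{CG}). For
$k=0,1,2,3,4,7,10$, the numbers $\pm\frac{k(k+1)}2$ cover all residues modulo $12$.
Both signs occur, since we may also pull back by a reflection of $S^7$.
\end{proof}

\subsection{Bundles of large rank}

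\begin{theorem}\label{main}
Let $n\ge5$ and $\F\in\{\R,\C,\HH\}$. Every $\F$-vector bundle of rank at least
$2^{n^2/2}$ over the round $S^n$ carries infinitely many smooth Yang-Mills
connections, no two of which are gauge equivalent. If $n$ is even, they can be chosen
with energies below a constant which depends only on $n$.
\end{theorem}

\begin{proof}
We may add trivial flat summands. So it is enough to represent each class
$\xi\in\widetilde K_\F(S^n)$ by such connections on bundles of rank at most
$2^{n^2/2}$. For a complex bundle $E$, let $E^\F$ be the underlying real bundle, $E$
itself, or $E\otimes_\C\HH$, respectively.

If $n=2p+1$, then $\xi$ is $0$ or $[\mathcal S_\F]$, and Lemma \ref{spinor} provides one
Yang-Mills connection. We add $E^\F$, where $E$ is the trivial bundle of rank $p$ with
the connections from Theorem \ref{odd}. The rank is at most $2^{n-1}+2p\le2^{n^2/2}$,
and the energies are unbounded.

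Now let $n=q+2=2r+2$ be even, and take $s\le q$ as in Lemma \ref{damp}. By Theorem
\ref{even}, each $E_L$ carries a Yang-Mills connection; on $E_0$ we use the flat one. By
Lemma \ref{chern}, $[E_L^\F]=L[E_1^\F]$. We claim that
\begin{equation}\label{div}
  \xi=[E_L^\F]+k[\mathcal S_\F]\qquad\mbox{for some }L\in\Z,\ 0\le k<2m .
\end{equation}
This is clear if $\widetilde K_\F(S^n)$ has order at most two. For $\F=\C$ it is
division with remainder. In the remaining case, $\F\ne\C$ and $4$ divides $n$. The
composition
$\widetilde K_\C(S^n)\to\widetilde K_\F(S^n)\to\widetilde K_\C(S^n)$ sends $E$ to
$E\oplus\bar E$, and is thus multiplication by $2$. Hence $[E_1^\F]$ is
$[\mathcal S_\F]$ times a divisor of $2m$, and \eqref{div} follows again.

For every integer $j\ge1$, the bundle
\[
  E_{L+j}^\F\oplus E_{-j}^\F\oplus\mathcal S_\F^{\oplus k}
\]
now represents $\xi$ and carries a Yang-Mills connection. Its rank is at most
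\[
  4N+2m\cdot2^{n-1}\le2^{q^2/2+2}+2^{q^2/2+r+2}\le2^{n^2/2},
\]
and its energy is bounded in terms of $n$ by Theorem \ref{even}. The summand $E_{-j}$
has Chern number $-jm$, so $\sup|F|^{n/2}\ge c(n)\,j$ by Chern-Weil theory. Since
$\sup|F|$ is gauge invariant, infinitely many of these connections are inequivalent.
\end{proof}

\begin{corollary}
Fix $n\ge5$. For all but finitely many compact connected simple Lie groups $G$, every
principal $G$-bundle over the round $S^n$ carries infinitely many smooth Yang-Mills
connections.
\end{corollary}

\begin{proof}
Bundles and connections over $S^n$ correspond bijectively under finite coverings of the
structure group. All but finitely many $G$ are locally isomorphic to $SO(l)$, $SU(l)$ or
$Sp(l)$ with $l\ge2^{n^2/2}$, and for these Theorem \ref{main} applies.
\end{proof}

\noindent{\bf Remark.} Unlike those of Theorem \ref{even}, the connections constructed
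for Theorem \ref{main} are reducible. We do not know whether they can always be chosen
irreducible, and we do not expect the bound $2^{n^2/2}$ to be close to optimal.

\end{document}
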